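\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Distance Oracles for Transmission Graphs with\\
Almost-Linear Storage and Polylogarithmic Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transmission graph of $n$ points in the plane with radii $r(p)>0$ has an arc
$(p,q)$ whenever $|pq|\le r(p)$. The known approximate distance oracles for these
graphs use $\tO(n^{3/2})$ storage and $\tO(\sqrt n)$ query time [De~Berg 2022], or
$O(n^{5/3})$ storage and $O(n^{1/3})$ query time [An, Kadria, Mulzer and Roditty 2026].

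We show that, for every fixed $\eps>0$ and arbitrary radii, hop-distances can be
approximated within a constant factor in polylogarithmic time using $O(n^{1+\eps})$
storage. More precisely, for every integer $k\ge1$ we obtain stretch
$\frac32\cdot4^{k-1}+\eps$, up to an additive constant, with $O(n^{1+1/(2k)+\eps})$
storage. The same bounds hold for Euclidean arc lengths if the aspect ratio is
polynomial. We also give a reduction from set disjointness, which indicates that
such bounds cannot be expected for stretch close to~1.

Our main tool is a substitute for point location in planar Voronoi diagrams that
still works when shortest paths cross.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in the plane, in which every point $p$ is the center
of a closed disk $D_p$ of radius $r(p)>0$. The \emph{transmission graph} $G$ has
vertex set $P$ and an arc from $p$ to every other point of $P\cap D_p$. It describes
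who can hear whom in a wireless network whose stations have different ranges. We write
$d(s,t)$ for the \emph{hop-distance}, the number of arcs on a shortest directed path
from $s$ to $t$, with $d(s,t)=\infty$ if there is no path. A \emph{distance oracle of
stretch $\alpha$} receives $s,t\in P$ and returns a value between $d(s,t)$ and
$\alpha\cdot d(s,t)$. We sometimes allow a further additive constant. Any such oracle
is in particular a \emph{reachability oracle}: it decides whether $s$ can reach~$t$.

For planar digraphs, Thorup~\cite{Tho} achieved stretch $1+\eps$ with near-linear
storage and polylogarithmic query time. For transmission graphs the known bounds are
much weaker. Kaplan et al.~\cite{KMRS} gave reachability oracles whose performance
depends on the ratio of the largest to the smallest radius. An and Oh~\cite{AO} removed
this dependence, with $O(n^{5/3})$ storage and $O(n^{2/3})$ query time. De~Berg~\cite{dB}
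used clique-based separators to reach $O(n^{3/2})$ storage and $O(\sqrt n)$ query time.
With one more logarithmic factor in both bounds, he also approximates the hop-distance
with stretch $1+\eps$ and additive error~1.

Very recently An, Kadria, Mulzer and Roditty~\cite{AKMR} obtained a reachability oracle
with $O(n^{3/2+\eps})$ storage and constant query time. Their method merges sources that
reach the same separator vertices and, as they explain, this does not preserve
distances. For the hop-distance they match De~Berg's accuracy with $O(n^{5/3})$ storage
and $O(n^{1/3})$ query time. They get similar bounds for Euclidean arc lengths when the
\emph{aspect ratio}, the largest distance between two points divided by the smallest,
is polynomial. They ask whether constant stretch is possible with truly subquadratic
storage and constant query time. To our knowledge, no constant-stretch oracle was known
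with truly subquadratic storage and even $n^{o(1)}$ query time. Nor was one known with
$O(n^{3/2-\eps})$ storage and sublinear query time.

\paragraph{Our contribution and technique.}
For every fixed integer $k\ge1$ and every fixed $\eps>0$, we construct a hop-distance
oracle with
\[
\text{storage } O(n^{1+1/(2k)+\eps}),\qquad
\text{query time } \log^{O(1)}n,\qquad
\text{stretch } \tfrac32\cdot4^{k-1}+\eps,
\]
and constant additive error (Theorem~\ref{thm:hop}). There is no assumption on the
radii. The choice $k=1$ gives stretch $\frac32+\eps$ with $O(n^{3/2+\eps})$ storage. A
large $k$ gives constant stretch with storage exponent as close to~1 as desired. The
result carries over, without additive error, to Euclidean arc lengths and polynomial
aspect ratio (Theorem~\ref{thm:euclid}). In the other direction, an oracle with stretch
close to~1 solves set disjointness with little overhead (Theorem~\ref{thm:reduction}).

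The overall plan comes from exact oracles for planar graphs~\cite{CDW,GMWW,CGMW}. There,
point location in a Voronoi diagram finds the separator vertex through which a shortest
path passes. This relies on the fact that two crossing paths can exchange their ends. In
a transmission graph only one of the two exchanges is guaranteed, so shortest paths
cross and Voronoi cells do not form a planar subdivision.

We replace the diagram by a decision tree that distinguishes two kinds of targets. If
many separator vertices are close to a target, then a small sample contains one of them.
If few are, then a path to that target makes a good dividing curve. Indeed, another path
that crosses the curve either starts at one of those few vertices, or ends close to the
start of the curve. The tree therefore finds a separator vertex that is at most about
twice as far from the target as the best one.

To use the tree we must decide on which side of a long path a point lies, without
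storing the path. We do this by compressing the paths and applying the same decision
tree to their pieces. Section~\ref{sec:sep} builds the separators,
Section~\ref{sec:search} the decision tree, and Section~\ref{sec:oracle} the oracles.

\paragraph{Conventions.}
We work in the real RAM and assume that $n$ is large. We write $\lambda:=\log n$, and
$\tO$ hides powers of $\lambda$. Besides $k$ and $\eps$ we fix a constant $\eta\in(0,1]$,
whose value is chosen last. The factor hidden in a term $O(\eta)$ does not depend
on~$\eta$. Let $\Lambda$ consist of $0$ and the powers $(1+\eta)^j$ with
$0\le j\le\lceil\log_{1+\eta}n\rceil$. For every finite distance $d$ there is a
$\tau\in\Lambda$ with $d\le\tau\le(1+\eta)d$.

\section{A hierarchy of clique-based separators}\label{sec:sep}

The \emph{scale} of a point $p$ is the power of two $\sigma$ with
$\sigma\le r(p)<2\sigma$. For each scale $\sigma$ fix a grid whose cells have diameter
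$\sigma$. A \emph{bundle} is a nonempty set consisting of all points of scale $\sigma$
in one cell of this grid. Any two points of a bundle are joined by arcs in both
directions. Each bundle $B$ has a fixed \emph{representative} $c(B)\in B$, and the
disks of its points lie within distance $3\sigma$ of $c(B)$. For a set $S$ of bundles,
$c(S)$ is the set of their representatives.

A \emph{transitive path} is a sequence of points, each of which has an arc to all later
ones. Points whose disks share a common point can be partitioned into six transitive
paths~\cite{AO}: take six $60^\circ$ cones around the common point, and sort each cone by
decreasing radius. The next lemma is a version of the separator theorems
of~\cite{SW,BBKMZ}. A similar division into cliques and transitive paths is used
in~\cite{AKMR}.

\begin{lemma}\label{lem:sep}
Let $V\subseteq P$ meet $N$ bundles, and let $M$ be a set of at least $40$ of these
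bundles. There are a union $K\subseteq V$ of $O(1)$ transitive paths, a set $S$ of
$O(\sqrt N)$ of the $N$ bundles, and sets $V_1,V_2$ with $V_1\cup V_2=V\setminus K$,
such that:
\begin{enumerate}
\item[(i)] every arc inside $V\setminus K$ lies inside $V_1$ or inside $V_2$;
\item[(ii)] only bundles of $S$ meet both $V_1$ and $V_2$;
\item[(iii)] each of $V_1,V_2$ meets at most $\frac{19}{20}|M|$ bundles of $M\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smallest disk containing at least $|M|/20$ points of $c(M)$. Rescale so that it is
the disk $D(o,1)$ with center $o$ and radius~1. Let $K$ consist of the points of $V$ that
have scale greater than~1 and whose disks meet $D(o,2)$. Each of these disks contains a
unit disk inside $D(o,4)$, so $O(1)$ points stab them all. Hence $K$ is a union of
$O(1)$ transitive paths.

Pick $\rho\in[1,2]$ uniformly at random. A bundle $B$ of scale $\sigma\le1$ that meets $V$
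is \emph{inner} if $|o\,c(B)|<\rho-3\sigma$, is \emph{outer} if $|o\,c(B)|>\rho+3\sigma$,
and is put into $S$ otherwise. Bundles of scale greater than~1 are outer. Let $V_1$
consist of the points of $V\setminus K$ in inner bundles or bundles of $S$, and define
$V_2$ likewise with outer bundles. The circle of radius $\rho$ around $o$ separates the
disks of the inner points from those of the outer points of $V\setminus K$. This gives
(i), and (ii) holds by construction.

The disk $D(o,2)$ can be covered by 16 disks of radius less than~1, so at most
$\frac{16}{20}|M|$ bundles of $M$ are inner. A bundle with representative in $D(o,1)$ is
either not outer, or all its points in $V$ belong to $K$. This gives~(iii).

A bundle of scale $\sigma$ enters $S$ with probability at most $6\sigma$, and only if its
representative lies in $D(o,5)$. There are $O(1/\sigma^2)$ such bundles. So the scales
below $1/\sqrt N$ contribute at most $6\sqrt N$ to the expected size of $S$, and the
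others contribute $\sum_\sigma O(1/\sigma)=O(\sqrt N)$.
\end{proof}

We apply the lemma recursively, keeping the boundaries small in the manner of
Frederickson~\cite{Fre}. A node $v$ of the recursion tree has a set $V_v$, which is $P$ at
the root. Let $N_v$ be the number of bundles meeting $V_v$. Let $\partial_v$ be the set
of those among them that belong to $S_w$ for a proper ancestor $w$ of~$v$. Put
\[
\mu_v:=N_v+(|\partial_v|/\lambda)^2 .
\]
If $\mu_v\le\lambda^2$ then $v$ is a leaf, $K_v:=\emptyset$, and $S_v$ consists of all
bundles meeting $V_v$. Otherwise Lemma~\ref{lem:sep} supplies $K_v$, $S_v$ and the sets of
the two children. We take for $M$ all $N_v$ bundles if $N_v\ge\mu_v/2$, and we take
$M=\partial_v$ otherwise. The transitive paths that form $K_v$ are called the transitive
paths \emph{of}~$v$.

\begin{lemma}\label{lem:tree}
The tree has depth $O(\log n)$, the values $\mu_v$ decrease along every root-to-leaf
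path, and $\sum_v\mu_v=O(n\log n)$. Moreover, $|S_v|+|\partial_v|=O(\lambda\sqrt{\mu_v})$.
\end{lemma}

\begin{proof}
The last claim is immediate. Consider an internal node $v$, and let
$s:=|S_v|=O(\sqrt{\mu_v})=O(\mu_v/\lambda)$. Suppose its $j$-th child meets $a_j$ bundles
outside $S_v$, of which $b_j$ are in $\partial_v$. Since $b_j\le\lambda\sqrt{\mu_v}$, the
value of this child is at most
\[
a_j+s+(b_j+s)^2/\lambda^2=a_j+(b_j/\lambda)^2+O(\mu_v/\lambda).
\]
By (iii) this is at most $(\frac{39}{40}+O(1/\lambda))\mu_v$, which bounds the depth. By
(ii) the values of the two children sum to at most $(1+O(1/\lambda))\mu_v$. The root has
value at most $n$, so the values at each depth sum to $O(n)$.
\end{proof}

\begin{observation}\label{obs:exit}
Suppose a path starts in $V_v$, avoids $K_w$ for all proper ancestors $w$ of $v$, and ends
in a bundle of $S_w$ for some proper ancestor $w$. Then it meets a bundle of $\partial_v$.
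\end{observation}

\begin{proof}
If the path ends in $V_v$, its last bundle is in $\partial_v$. Otherwise it has an arc from
some $p\in V_v$ to some $q\notin V_v$. Let $w$ be the lowest ancestor of $v$ with
$q\in V_w$. By (i), the arc lies in the child of $w$ that does not lead to $v$. So $p$ is
in both children, and its bundle is in $S_w$ by~(ii).
\end{proof}

Suppose a path lies in $V_v$ and avoids $K_v$ and the bundles of $S_v$. Then it lies in the
set of exactly one child. Descending from the root in this way, we reach the first node
$w$ such that the path meets $K_w$ or a bundle of $S_w$. We call $w$ the \emph{top node} of
the path. The \emph{home nodes} of a point $x$ are the top node of the one-point path $x$
and its ancestors. The top node of a path is a home node of each of its points.

\paragraph{Portals and hubs.}
We handle transitive paths as in~\cite{dB}. Let $L$ be a transitive path and $x\in P$. For
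$\tau\in\Lambda$, the first $q\in L$ with $d(x,q)\le\tau$ is an \emph{entry portal} of $x$
on $L$. The last $q\in L$ with $d(q,x)\le\tau$ is an \emph{exit portal}. Thus $x$ has
$O(\log n)$ portals on $L$. For every $q\in L$ reachable from $x$, some entry portal $q'$ is
not after $q$ and has $d(x,q')\le(1+\eta)d(x,q)$. The symmetric statement holds for exit
portals.

The set $H_v$ of \emph{hubs} of $v$ consists of $c(S_v)$ and of all portals of the points
of $c(\partial_v)$ on the transitive paths of $v$. So $|H_v|=\tO(\sqrt{\mu_v})$. Call $v$
\emph{$i$-high} if $\mu_v>n^{i/k}$. Let $A_0:=P$, and for $1\le i\le k$ let $A_i$ be the
union of the sets $H_v$ over the $i$-high nodes. Then
$A_0\supseteq A_1\supseteq\dots\supseteq A_k=\emptyset$. For an $i$-high node we have
$\sqrt{\mu_v}\le\mu_v/n^{i/(2k)}$, so Lemma~\ref{lem:tree} gives $|A_i|=\tO(n^{1-i/(2k)})$.

For $x\in A_i$ and $i<k$, let $U_i(x)\subseteq A_{i+1}$ consist of
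\begin{itemize}
\item the representative of the bundle of $x$, if it belongs to $A_{i+1}$;
\item the set $c(\partial_u)$, where $u$ is the highest home node of $x$ that is not
$(i+1)$-high, if there is such a node;
\item the portals of $x$ on the transitive path $L\cap H_v$, for every transitive path $L$
of every $(i+1)$-high home node $v$ of $x$.
\end{itemize}
The \emph{level-$i$ lists} of $x$ are $U_i(x)$ and the sets $c(S_w)$, where $w$ ranges over
the home nodes of $x$ that are not $(i+1)$-high. Together they have size
$\tO(n^{(i+1)/(2k)})$. Hence all lists, over all $i<k$ and $x\in A_i$, have total size
$\tO(n^{1+1/(2k)})$.

\begin{lemma}\label{lem:hub}
Let $i<k$ and $x,y\in A_i$, with $d:=d(x,y)<\infty$. One of the following holds.
\begin{enumerate}
\item[(a)] On a transitive path of a common home node, $x$ has an entry portal $q$ and $y$
has an exit portal $q'$, such that $q$ is not after $q'$ and
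$d(x,q)+d(q,q')+d(q',y)\le(1+\eta)d+1$.
\item[(b)] There are a common home node $w$ that is not $(i+1)$-high and a point
$z\in c(S_w)$ with $d(x,z)+d(z,y)\le d+2$.
\item[(c)] We have $i<k-1$, and each of $U_i(x)$ and $U_i(y)$ contains a point $z$ with
$d(x,z)+d(z,y)\le(1+\eta)d+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the top node of a shortest path $\pi$ from $x$ to $y$. If $\pi$ meets $K_w$ then
(a) holds. Otherwise $\pi$ meets a bundle of $S_w$, and (b) holds unless $w$ is
$(i+1)$-high. So assume that it is, which implies $i<k-1$. We prove (c) for $U_i(x)$; the
argument for $U_i(y)$ is symmetric. Let $\pi'$ be a prefix of $\pi$ that ends in a bundle
of~$S_w$.

Suppose first that $\pi'$ meets $K_v$ for an $(i+1)$-high home node $v$ of $x$. Take the
highest such $v$, which is a proper descendant of $w$. Let $q$ be a point of $\pi'$ on a
transitive path $L$ of $v$. By Observation~\ref{obs:exit}, the part of $\pi'$ starting at
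$q$ contains a point $p$ of a bundle $B\in\partial_v$. Some exit portal $q'$ of $c(B)$ on
$L$ is not before $q$ and has $d(q',c(B))\le(1+\eta)(d(q,p)+1)$. Since $q'\in L\cap H_v$,
some $z\in U_i(x)$ on $L$ is not after $q'$ and has $d(x,z)\le(1+\eta)(d(x,q)+1)$. Going
from $z$ to $y$ through $q'$, $c(B)$ and $p$ proves~(c).

Now suppose that $\pi'$ meets no such $K_v$. If all home nodes of $x$ are $(i+1)$-high, then
$x$ lies in a bundle of $S_v$ for the lowest home node $v$, and we take its representative.
Otherwise the node $u$ in the definition of $U_i(x)$ exists and is a proper descendant of
$w$. By Observation~\ref{obs:exit}, $\pi'$ meets a bundle of $\partial_u$, and we take its
representative. In both cases the detour costs at most two hops.
\end{proof}

Call $(x,z)$ and $(z,x)$ \emph{shortcuts} if $z$ is in a list of $x$, or is a portal of $x$
on a transitive path of a home node of $x$. There are $\tO(n^{1+1/(2k)})$ shortcuts.

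\begin{corollary}\label{cor:hopset}
If $d(x,y)<\infty$, there is a sequence of $O(k)$ shortcuts and arcs leading from $x$ to $y$
whose distances sum to at most $(1+O(\eta))d(x,y)+O(1)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:hub} with $i=0$. In cases (a) and (b) we are done. In case (c), replace
$x$ by the point $z\in U_i(x)$ and apply the lemma again with the same $i$. If (c) occurs
again, replace $y$ by the point of $U_i(y)$. Both ends are now in $A_{i+1}$, and we continue
with $i+1$. Case (c) cannot occur for $i=k-1$.
\end{proof}

\section{Searching among crossing curves}\label{sec:search}

All curves in this section are polygonal, and a \emph{portion} of a curve is a subcurve. Let
$e$ be a segment whose endpoints have $x$-coordinates $a\le b$. For a point $t$, put
$\chi(e,t):=1$ if the $x$-coordinate of $t$ lies in $[a,b)$ and $e$ passes strictly below
$t$, and put $\chi(e,t):=0$ otherwise. We add curves modulo~2 and extend $\chi$ additively.
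A sum of curves is a \emph{cycle} if the endpoints of its summands cancel. For a cycle $Z$
and a point $t$ on none of its summands, $\chi(Z,t)$ tells whether $t$ is inside $Z$ under
the even--odd rule. This does not depend on which direction is called vertical, and it does
not change along a curve that avoids the summands.

We first show how to split a point set evenly by a cycle with a short description. Let $W$
be a union of $n^{O(1)}$ segments, consisting of the boundary of a triangle and of segments
in its interior. We view $W$ as a plane graph. A \emph{wall} is a vertical segment that
meets $W$ exactly in its two endpoints. Fix a root in each component of $W$, and for each
point $u\in W$ fix a curve $\omega_u\subseteq W$ from $u$ to its root. For a segment $e=uv$
that is a wall or lies in an edge of $W$, put $Z_e:=\omega_u+e+\omega_v$. The following
proof is in the spirit of Gromov's filling arguments~\cite{Gro}.

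\begin{lemma}\label{lem:cycle}
Suppose $W$ has $c$ components. Let $Y$ be a set of $m$ points inside the triangle, where
$10\le m\le n^{O(1)}$. Assume that no vertical line contains two points that are in $Y$ or
are vertices of $W$. Then some sum $Z$ of $O(\sqrt c\log n)$ terms $Z_e$ is a cycle with the
following property. There is a partition $Y=Y_0\cup Y_1$ with $|Y_0|,|Y_1|\ge m/10$ in which
every point $y$ that is on no summand of $Z$ belongs to $Y_{\chi(Z,y)}$.
\end{lemma}

\begin{proof}
Draw the walls through all vertices of $W$ and all points of $Y$. They cut the triangle into
trapezoids, possibly degenerate. Each trapezoid has at most four walls, and each wall
borders two trapezoids. Assign every point of $Y$ to a trapezoid that it touches. No
trapezoid receives more than two points. A cycle drawn in $W$ and the walls splits the
trapezoids, and hence $Y$, into two \emph{sides}. The symmetric difference of sides of two
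cycles is a side of their sum. We want a cycle that is \emph{balanced}, meaning that both
sides have at least $m/10$ points.

If $e$ lies in an edge of $W$ then $Z_e$ is a cycle. If one of these cycles is balanced we
are done. So assume that each has a side $s(e)$ with fewer than $m/10$ points. When $e$ is
cut into $e_1$ and $e_2$, the set $s(e_1)\sd s(e_2)$ is a side of $Z_e$ with fewer than $m/5$
points. Hence $s(e)=s(e_1)\sd s(e_2)$. If $e$ is on the triangle then $s(e)=\emptyset$,
because $Z_e$ is zero or the whole triangle boundary.

Consider a trapezoid $f$ with top side $e$ and bottom side $e'$. Let $Z_f$ be the sum of the
terms for the walls of $f$, and let
\[
Y_f:=\{\text{points assigned to }f\}\sd s(e)\sd s(e').
\]
Then $Z_f+Z_e+Z_{e'}$ is the boundary of $f$, since every curve $\omega_u$ occurs twice. So
$Z_f$ is a cycle and $Y_f$ is one of its sides, with $|Y_f|<m/5+2$. Every edge of $W$ inside
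the triangle is covered once by top sides and once by bottom sides. By the additivity of
$s$, the symmetric difference of all the sets $Y_f$ is therefore~$Y$.

Now consider the plane graph with a node in each trapezoid and an edge across each wall.
Each of its faces contains an endpoint of a wall, and hence a whole component of $W$. So
its cycle rank is less than $c$. Removing trees and suppressing nodes of degree two leaves a
planar graph with $O(c)$ nodes. By the planar separator theorem~\cite{LT}, the graph has
treewidth $O(\sqrt c)$. Its degree is at most four. Splitting it recursively by balanced
separators therefore gives an order $f_1,f_2,\dots$ of the trapezoids in which only
$O(\sqrt c\log n)$ walls lie between any prefix and the rest.

The cycle $Z_{f_1}+\dots+Z_{f_j}$ is the sum of the terms for these walls, and
$Y_{f_1}\sd\cdots\sd Y_{f_j}$ is one of its sides. As $j$ grows, the size of this side goes
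from $0$ to $m$ in steps of less than $m/5+2$. So one of these cycles is balanced.
\end{proof}

The next lemma is our replacement for a Voronoi diagram. Its use of samples follows
Clarkson~\cite{Cla}. We are given a set $X$ of \emph{sites} and a set of \emph{targets}, all
points in the plane, and a relation ``site $x$ \emph{serves} target $t$''. We are also given
a set of curves called \emph{wires}, each running from a site to a target. The whole input
has complexity $n^{O(1)}$. Wires may intersect, subject to one condition:
\begin{quote}
$(*)$\quad If two wires intersect, then the site of one of them serves the target of the
other. In particular, the site of a wire serves its target.
\end{quote}

\begin{lemma}\label{lem:search}
There is a binary tree of depth $O(\log n)$ with $O(|X|\log n)$ nodes that has the following
properties. Each node stores $\tO(1)$ sites. Each internal node also stores a cycle $Z$, as a
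sum of $\tO(1)$ segments and portions of wires. Let $t$ be the target of a wire, and descend
from the root by moving to child number $\chi(Z,t)$ at each node. If $t$ lies on a summand of
$Z$, either child may be taken. Then some site stored on the search path serves~$t$.
\end{lemma}

\begin{proof}
Choose a vertical direction that is generic for the sites and the arrangement of all wires.
Each node receives a set $Y$ of $m$ sites and some of their wires; the root receives
everything. If $m\le\lambda^{13}$, the node is a leaf and stores $Y$. For the other nodes we
use a standard fact. Any $n^{O(1)}$ subsets of $Y$ of size at least $m/\rho$ can be hit by
$O(\rho\lambda)$ elements, which the greedy algorithm finds.

Call a target \emph{popular} if at least $m/\lambda^{13}$ sites of $Y$ serve it. We store
$O(\lambda^{14})$ sites such that every popular target is served by one of them. Call a wire
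of the node \emph{live} if its target is not popular. Say that a site \emph{blocks} an open
vertical segment if one of its live wires meets the segment. Only $n^{O(1)}$ different sets
of blocking sites occur. So we can choose a set $R$ of $O(\lambda^7)$ sites such that every
open vertical segment blocked by at least $m/\lambda^6$ sites is blocked by a site of~$R$.

Let $W$ consist of the live wires of the sites in $R$ and the boundary of a generic triangle
enclosing all sites and wires. It has at most $|R|+1$ components. Two points on wires of the
same site can be joined through that site by two portions. So each curve $\omega_u$ can be
chosen to consist of $O(|R|)$ portions of live wires, or of $O(1)$ segments of the triangle.
Apply Lemma~\ref{lem:cycle} to obtain $Z$, $Y_0$ and $Y_1$, and store $Z$. This cycle has
$O(\lambda^{4.5})$ walls.

Call a wire \emph{used} if it contributes a portion to $Z$. For each endpoint of a wall of
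$Z$ that is not on the triangle, also declare one live wire through it to be used. There are
$O(\lambda^{11.5})$ used wires, and we store their sites. A site of $Y$ is
\emph{exceptional} if it serves the target of a used wire or blocks the interior of a wall
of $Z$. Used wires are live, and no site of $R$ blocks the interior of a wall. So the number
of exceptional sites is
\[
O(\lambda^{11.5})\cdot m/\lambda^{13}+O(\lambda^{4.5})\cdot m/\lambda^{6}\le m/\lambda .
\]
Child $j$ receives $Y_j$ and the exceptional sites, with all their live wires. Each child has
at most $(\frac9{10}+\frac1\lambda)m$ sites, and together they have at most
$(1+\frac1\lambda)m$. Hence the depth is $O(\log n)$, and the nodes at each depth have
$O(|X|)$ sites in total.

It remains to prove correctness. Suppose the current node has a wire $\gamma$ from a site $x$
to $t$. We show that a site stored at this node serves $t$, or that $\gamma$ is passed to the
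child to which we move. At a leaf, $x$ is stored. If $t$ is popular, a stored site serves it.
So let $\gamma$ be live. If $x$ is exceptional, both children receive $\gamma$. If $x$ is not
exceptional and $\gamma$ meets a used wire, then by $(*)$ the site of that wire serves $t$,
and this site is stored. In the remaining case $\gamma$ avoids all summands of $Z$. Then $t$
is on no summand, $\chi(Z,t)=\chi(Z,x)$, and child $\chi(Z,t)$ receives~$\gamma$.
\end{proof}

To descend in this tree we must evaluate $\chi$ on long curves. The next lemma does so for a
simple curve, given access to its pieces. Draw the arcs of $G$ as segments, and let
$\mathcal A$ be their arrangement, with all points of $P$ counted as vertices. From now on we
fix coordinates in which no two vertices of $\mathcal A$ have the same $x$-coordinate. The
cells in the proof are those used in polygon triangulation algorithms~\cite{Cha,AGR}.

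\begin{lemma}\label{lem:pieces}
Let $\Gamma$ be a simple path in $\mathcal A$, cut at vertices into $m$ pieces. There is a
structure of size $\tO(m)$ that computes $\chi(\Gamma,t)$ for any $t\in P\setminus\Gamma$. It
uses $\tO(1)$ time and $\tO(1)$ evaluations of $\chi(\gamma,t)$, where each $\gamma$ is a
portion of a single piece and is named in the structure.
\end{lemma}

\begin{proof}
Enclose $\mathcal A$ in a generic triangle, and draw the walls through the vertices of
$\Gamma$ and of the triangle. The adjacency graph of the trapezoids is connected and has
degree at most four. As in Lemma~\ref{lem:cycle}, it has at most one cycle. Mark a trapezoid
on the cycle, and mark all trapezoids that touch an endpoint of a piece or a corner of the
triangle. The unmarked trapezoids form a forest that is attached to the marked ones by $O(m)$
walls. Also mark the $O(m)$ trapezoids where the paths between these walls branch. Now every
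tree of unmarked trapezoids is attached by at most two walls.

A \emph{cell} is the open region formed by a marked trapezoid, or by one of these trees
together with its inner walls. There are $O(m)$ cells. They are simply connected, and every
point of $P\setminus\Gamma$ lies in one of them. The boundary walk $\partial C$ of a cell $C$
consists of $O(1)$ segments and portions of single pieces. This is clear for a trapezoid. For
a tree, the walk passes no corner and no endpoint of a piece between its at most two walls,
so it can neither change pieces nor turn around there. Since $t\in C$ if and only if
$\chi(\partial C,t)=1$, we can test membership in a given cell with $O(1)$ evaluations.

To find the cell of $t$, place a site in each cell $C$, very close to its boundary. Let it
serve the points of $P$ in $C$. The wire to such a point $t$ follows $\partial C$ closely, on
the inside, to the bottom of the trapezoid of $t$, and then goes vertically up to $t$. Wires
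of different cells are disjoint, so $(*)$ holds. We keep the wires so close to the boundary
that the strip in between contains no point of $P\setminus\Gamma$. For the purpose of
evaluating $\chi$ at these points, a portion of a wire can then be replaced by a part of
$\partial C$ and $O(1)$ segments. Lemma~\ref{lem:search} thus yields $\tO(1)$ cells that
include the cell $C$ of $t$, and we test them all.

Finally, let $a$ and $b$ be the endpoints of $\Gamma$. For each cell $C$ we store a curve
$\Gamma_C$ from $a$ to $b$ that avoids $C$. It is the segment $ab$, with the part between its
first and last point on $\partial C$ (if there are any) replaced by a walk along
$\partial C$. The cycle $\Gamma+\Gamma_C$ avoids $C$, so $\chi(\Gamma+\Gamma_C,\cdot)$ is
constant on $C$. We store this constant. Adding $\chi(\Gamma_C,t)$, which takes $O(1)$
evaluations, gives $\chi(\Gamma,t)$.
\end{proof}

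\section{The oracles}\label{sec:oracle}

Condition $(*)$ will follow from the next lemma. Its reachability version is Lemma~10
of~\cite{AKMR}, and the proof is the same. We write $|\pi|$ for the length of a directed
walk~$\pi$.

\begin{lemma}\label{lem:cross}
Suppose the drawings of a walk $\pi$ from $x$ to $y$ and a walk $\pi'$ from $x'$ to $y'$, each
with at least one arc, intersect. Then $\min(d(x,y'),d(x',y))\le|\pi|+|\pi'|$.
\end{lemma}

\begin{proof}
Let the arcs $(a,b)$ of $\pi$ and $(a',b')$ of $\pi'$ share a point $p$. By symmetry assume
$|pb'|\le|pb|$. Then $|ab'|\le|ap|+|pb|=|ab|\le r(a)$. So we can follow $\pi$ to $a$, step to
$b'$, and follow $\pi'$ from there.
\end{proof}

\paragraph{Compressed paths.}
Let $g:=n^{\eps/7}$. We now choose the curves that will be our wires.

\begin{lemma}\label{lem:curves}
To every pair with $0<d(x,y)<\infty$ one can assign a simple curve $\gamma_{xy}$ from $x$ to
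$y$. It is contained in the drawing of a walk from $x$ to $y$ of length at most
$(1+O(\eta))d(x,y)$. For any $N$ portions $\gamma$ of such curves there is a structure of size
$\tO((N+n^{1+1/(2k)})g^6)$ that computes $\chi(\gamma,t)$ in $\tO(1)$ time for any
$t\in P\setminus\gamma$. For $t\in\gamma$ it returns an arbitrary bit in the same time.
\end{lemma}

\begin{proof}
We define the walk and the curve by induction on $d:=d(x,y)$. If $d\le g^2$, the walk is a
shortest path, and we call the segments of its arcs its \emph{parts}. Otherwise, cut a
shortest path into $O(g)$ subpaths of length at most $d/g$, and apply
Corollary~\ref{cor:hopset} to each. We obtain a sequence of $O(g)$ shortcuts and arcs, each of
distance $O(d/g)$. Since $d>g^2$, their distances sum to at most
$(1+O(\eta))d+O(g)=(1+O(\eta))d$. We concatenate the walks of these pairs, and we call their
curves the parts. The recursion has depth $O(1/\eps)$, so the length of the walk is as
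claimed.

To define $\gamma_{xy}$, take a shortest sequence of parts in which the first contains $x$,
the last contains $y$, and consecutive ones intersect. Parts that are not consecutive in this
sequence are disjoint. Starting at $x$, move along each part until it first meets the next,
and along the last part to $y$. The result is a simple path in $\mathcal A$. It has $O(g^2)$
\emph{pieces}, each of which is a portion of a part.

We store the curves of all shortcuts and the curves of the $N$ given portions. A \emph{run} is
a sequence of consecutive pieces of a stored curve. For each of the $O(g^4)$ runs of each
stored curve we build the structure of Lemma~\ref{lem:pieces}. This takes $\tO(g^6)$ storage
per curve.

A portion of a stored curve consists of at most one run and at most two portions of pieces.
Each of the latter is a segment, or a portion of a stored curve of smaller recursion depth. So
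every portion is a sum of $O(1)$ runs and segments. We record this description wherever a
portion is named. Evaluating a run takes $\tO(1)$ evaluations of portions at smaller depth,
and these avoid $t$ if the run does. As the depth is constant, the total time is $\tO(1)$.
\end{proof}

\paragraph{Finding a nearby point in a set.}
For $X\subseteq P$, let $d(X,y):=\min_{z\in X}d(z,y)$, and define $d(y,X)$ likewise.

\begin{lemma}\label{lem:near}
For every $X\subseteq P$ there is a structure of size $\tO(|X|)$ that names $\tO(|X|)$ portions
of the curves above and supports the following query. Given $y\in P$, it lists $\tO(1)$ points
of $X$, using $\tO(1)$ time and $\tO(1)$ evaluations of $\chi$. If $d(X,y)<\infty$, some listed
point $z$ has $d(z,y)\le(2+O(\eta))d(X,y)$. The same holds for distances from $y$ to~$X$.
\end{lemma}

\begin{proof}
For each $\tau\in\Lambda$, apply Lemma~\ref{lem:search} with sites $X$, targets $P$, and the
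wires $\gamma_{zy}$ with $z\in X$ and $0<d(z,y)\le\tau$. The corresponding walks have length at
most some $\tau'=(1+O(\eta))\tau$. Let $z$ serve $y$ if $d(z,y)\le2\tau'$. Then $(*)$ follows
from Lemma~\ref{lem:cross}. A query searches all these trees and lists the sites that it
encounters. It also lists $y$ if $y\in X$. If $y\notin X$, the tree with
$d(X,y)\le\tau\le(1+\eta)d(X,y)$ provides the required point. For distances from $y$, use the
reversed curves $\gamma_{yz}$, and let $z$ serve $y$ if $d(y,z)\le2\tau'$.
\end{proof}

\paragraph{The hop-distance oracle.}
Every point $x$ stores its home nodes. It also stores its portals on the transitive paths of
these nodes, with their positions on the paths and their distances to and from $x$. For each
list $Y$ of $x$, at each level, it stores $d(x,z)$ and $d(z,x)$ for all $z\in Y$. For each such
$Y$ and each $\tau\in\Lambda$ it stores two structures from Lemma~\ref{lem:near}. One is for
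distances from the set $\{z\in Y:d(x,z)\le\tau\}$. The other is for distances to the set
$\{z\in Y:d(z,x)\le\tau\}$. A single structure from Lemma~\ref{lem:curves} supports all the
portions named in these structures.

Consider an ordered pair $(x,y)$ and a list $Y$ of $x$. Querying the structures of the first
kind with $y$, for all $\tau$, gives $\tO(1)$ \emph{candidates} from $Y$. For every $z\in Y$
with $d(x,z)+d(z,y)<\infty$ there is a candidate $\hat z$ with
\begin{equation}\label{eq:cand}
d(x,\hat z)\le(1+\eta)\,d(x,z)\qquad\text{and}\qquad d(\hat z,y)\le(2+O(\eta))\,d(z,y).
\end{equation}
For a list of $y$, we query the structures of the second kind with $x$. The candidates then
satisfy \eqref{eq:cand} with the two factors exchanged.

The query procedure $\textsc{Dist}(x,y,j)$ is defined for $0\le j\le2k-2$,
$x\in A_{\lceil j/2\rceil}$ and $y\in A_{\lfloor j/2\rfloor}$. Its alternation between the two
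ends resembles the oracle of Thorup and Zwick~\cite{TZ}. With $i:=\lfloor j/2\rfloor$, it
returns the smallest of the following values, or $\infty$ if there are none.
\begin{enumerate}
\item The values $d(x,q)+d(q,q')+d(q',y)$, where $q$ is an entry portal of $x$ and $q'$ an exit
portal of $y$ on a transitive path of a common home node, and $q$ is not after~$q'$.
\item The values $d(x,z)+d(z,y)$, where $z$ is a candidate from $c(S_w)$ for a common home node
$w$ that is not $(i+1)$-high. This set is a level-$i$ list of both $x$ and $y$, and we take the
candidates of both. The two distances are stored at $x$ and~$y$.
\item If $j<2k-2$ and $j$ is even, the values $d(x,z)+\textsc{Dist}(z,y,j+1)$ for the
candidates $z$ from $U_i(x)$. If $j$ is odd, the values $\textsc{Dist}(x,z,j+1)+d(z,y)$ for the
candidates $z$ from $U_i(y)$.
\end{enumerate}
The recursive calls are legal because $U_i(\cdot)\subseteq A_{i+1}$. A query $(s,t)$ is
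answered by $\textsc{Dist}(s,t,0)$.

\begin{theorem}\label{thm:hop}
Fix an integer $k\ge1$ and $\eps>0$. Every transmission graph on $n$ points has an oracle with
$O(n^{1+1/(2k)+\eps})$ storage that, given $s,t\in P$, returns a value $d^*$ with
\[
d(s,t)\le d^*\le\bigl(\tfrac32\cdot4^{k-1}+\eps\bigr)\,d(s,t)+O(1).
\]
The worst-case query time is $(\log n)^{O(k+1/\eps)}$, and the oracle can be constructed in
polynomial time.
\end{theorem}

\begin{proof}
The lists have total size $\tO(n^{1+1/(2k)})$. By Lemma~\ref{lem:near}, the same bound holds for
the structures built on them and for the number of portions that they name.
Lemma~\ref{lem:curves} adds a factor $g^6=n^{6\eps/7}$. A call makes $\tO(1)$ recursive calls
and the recursion has depth $2k-1$. Each evaluation of $\chi$ takes $(\log n)^{O(1/\eps)}$
time. Every step of the construction takes polynomial time.

Each finite value returned is the length of a walk, so it is at least the true distance. Let
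$\alpha_j:=\frac32\cdot2^{2k-2-j}$. We prove by downward induction on $j$ that
\[
\textsc{Dist}(x,y,j)\le(\alpha_j+O(\eta))\,d(x,y)+O(1).
\]
Assume $d(x,y)<\infty$ and apply Lemma~\ref{lem:hub}. In case (a), Step~1 gives the bound.

In case (b), let $a:=d(x,z)$ and $b:=d(z,y)$. By \eqref{eq:cand}, the candidates of $x$ give a
value of at most $(1+O(\eta))(a+2b)$. Those of $y$ give at most $(1+O(\eta))(2a+b)$. The
smaller of the two is at most $(\frac32+O(\eta))(d(x,y)+2)$.

In case (c) we have $j<2k-2$. Say $j$ is even; the odd case is symmetric. Let $z\in U_i(x)$ be
the point from the lemma and $\hat z$ its candidate. By \eqref{eq:cand} and induction, Step~3
gives a value of at most
\[
(1+\eta)\,d(x,z)+(\alpha_{j+1}+O(\eta))(2+O(\eta))\,d(z,y)+O(1).
\]
The claim follows, since $\alpha_j=2\alpha_{j+1}$ and $d(x,z)+d(z,y)\le(1+\eta)d(x,y)+6$.
Finally, $\alpha_0=\frac32\cdot4^{k-1}$, and we choose $\eta$ small enough.
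\end{proof}

For $s\ne t$ we have $d(s,t)\ge1$, so the additive term can be absorbed into the stretch.
Taking $k=\lceil1/\eps\rceil$ and applying the theorem with $\eps/2$ gives the following.

\begin{corollary}
For every fixed $\eps>0$, transmission graphs have hop-distance oracles with constant stretch,
$O(n^{1+\eps})$ storage and polylogarithmic query time.
\end{corollary}

\paragraph{Extension to Euclidean lengths.}
Now give each arc $(p,q)$ the length $|pq|$, and let $d$ denote the resulting distance.

\begin{theorem}\label{thm:euclid}
Fix an integer $k\ge1$ and $\eps>0$. If $P$ has aspect ratio $n^{O(1)}$, there is an oracle for
Euclidean arc lengths with stretch $\frac32\cdot4^{k-1}+\eps$, storage $O(n^{1+1/(2k)+\eps})$
and polylogarithmic query time. It can be constructed in polynomial time.
\end{theorem}

\begin{proof}
Scale $P$ so that its closest pair has distance~1, and extend $\Lambda$ up to the largest finite
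distance. It still has $O(\log n)$ elements. Lemma~\ref{lem:cross} remains true, because the new
arc in its proof is no longer than $(a,b)$.

For each power of two $\Delta$ between $1$ and a sufficiently large $n^{O(1)}$, we carry out
Section~\ref{sec:sep} for the radii $\min(r(p),\Delta)$, with two changes. Bundles of scale
$\sigma$ use cells of diameter $\eta\sigma$. Each transitive path in Lemma~\ref{lem:sep} is
split according to a grid with cells of diameter $\eta\Delta$. Its points are within distance
$\Delta$ of a common point, so this produces $O(1)$ transitive paths. Both changes affect sizes
only by constant factors. Portals are defined using the distances in~$G$.

Arcs inside bundles and transitive paths now have length at most $\eta\Delta$, and these arcs are
the only source of the additive terms in Lemma~\ref{lem:hub}. A path of length at most $\Delta$
survives the truncation of the radii. Hence Lemma~\ref{lem:hub} holds whenever $d(x,y)\le\Delta$,
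with its additive terms multiplied by $\eta\Delta$.

We take the shortcuts for all $\Delta$ together. In Corollary~\ref{cor:hopset} we use the value
with $2d(x,y)\le\Delta<4d(x,y)$. For small $\eta$, all pairs in its proof have distance at most
$\Delta$, and the corollary holds without additive term.

In Lemma~\ref{lem:curves}, the curve of a pair that is an arc is its segment. A path of length at
most $g^2$ still has at most $g^2$ arcs. A longer path, of length $d$, is cut into $O(g)$
subpaths that are single arcs or have length at most $d/g$, and only the latter are replaced by
shortcuts. The recursion depth is constant because distances are polynomially bounded.
Lemma~\ref{lem:near} is unchanged.

A query runs $\textsc{Dist}$ for all $O(\log n)$ values of $\Delta$ and returns the minimum.
Consider the value with $4^kd(s,t)\le\Delta<2\cdot4^kd(s,t)$. The pairs followed in the proof of
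Theorem~\ref{thm:hop} have distance at most $(2+O(\eta))^{2k-2}d(s,t)+O(\eta)\Delta\le\Delta$. So
that proof applies, and its additive term becomes $O(\eta)\Delta=O(\eta)d(s,t)$.
\end{proof}

\paragraph{Extension to continuous queries.}
Suppose the target $t$ is an arbitrary point of the plane, and its hop-distance from $s$ is the
minimum of $d(s,q)+1$ over all $q\in P$ with $t\in D_q$. De~Berg~\cite{dB} gives a structure of
size $O(n\log n)$ that finds, in $O(\log^2n)$ time, at most six such points $q$, one of which
attains the minimum up to one hop. With six queries, Theorem~\ref{thm:hop} therefore extends to
these targets with the same bounds.

\section{A reduction from set disjointness}

In the set-disjointness problem we preprocess sets $F_1,\dots,F_N\subseteq\{1,\dots,u\}$, and a
query asks whether $F_i\cap F_j=\emptyset$. It is a standard barrier for distance oracles in
sparse graphs~\cite{PR}. We show that it also arises for hop-distances in transmission graphs.

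\begin{theorem}\label{thm:reduction}
Fix an integer $h\ge1$. For any such sets there are an integer $J\ge u$ and a transmission graph
on $O(N^{1+1/h}u^4)$ points, among them $s_1,\dots,s_N$ and $t_1,\dots,t_N$, with the following
property. If $F_i\cap F_j\ne\emptyset$ then $d(s_i,t_j)\le(2h+O(1/u))J$. Otherwise
$d(s_i,t_j)\ge(2h+1)J$.
\end{theorem}

\begin{proof}
Add empty sets so that $N=m^h$ for an integer $m\ge2$. Put $J:=mu^3$ and $T:=20(mu+1)$.

\emph{The drawing.} A \emph{layout} of level $\ell$ represents $m^\ell$ sets. For each element
$e$ it has a vertical \emph{trunk} from $(20e,0)$ to $(20e,T)$. For $0\le a<m$ it has a
horizontal \emph{branch} from $(0,y_{ae})$ to $(20e,y_{ae})$, where $y_{ae}:=20(au+e)$. This
branch ends on trunk $e$ and crosses the trunks of the smaller elements.

At level 1, each index $a$ stands for a set $F$. We keep only its branches with $e\in F$, and we
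add a \emph{terminal} segment from $(0,y_{a1})$ to $(0,y_{au})$. At a higher level, each index $a$
stands for a layout of the previous level. We reflect that layout in the diagonal and scale it by
$1/T$. We place it in the unit square with lower right corner $(-20u,y_{a1})$, with the tops of
its trunks on the right side of the square. It fits because a layout has height $T$ and width at
most $40u+1\le T$. A straight \emph{link} joins the top of its trunk $e$ to $(0,y_{ae})$. Links
have slope at most~1 in absolute value, so they are at least $14/T$ apart.

The whole drawing is a layout of level $h$ together with its mirror image in the line $y=T$. The
\emph{forward} direction leads from the terminals of the original, through the trunks, to the
terminals of the mirror image.

On each branch for element $e$, the unit interval with $20e-10\le x\le20e-9$ is a \emph{delay}.
Removing the interiors of the delays, and ignoring crossings, splits the drawing into connected
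\emph{nets}. The original terminals are in nets of \emph{stage}~0, and the mirrored ones are in
nets of stage $2h$. A trunk of level $\ell$ has stage $\ell$ in the original and $2h-\ell$ in the
mirror image. A net of stage $1,\dots,2h-1$ belongs to a single element. Every delay and every
crossing involves two nets of consecutive stages.

\emph{The points.} We use the units of each layout. Put points of radius~1 at the integer
positions of all trunks, branches and terminals. Subdivide each link by $O(uT)$ points of radius
$1/T$, spaced at most $1/T$ apart. Then make two modifications.
\begin{itemize}
\item Subdivide each delay evenly by points $p_0,\dots,p_J$ in the forward direction, and give
$p_0,\dots,p_{J-1}$ radius $1/J$.
\item At each crossing, take the segment of higher stage. Delete its three points within
distance~1 of the crossing, and give radius~4 to its two points at distance~2.
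\end{itemize}
Let $s_i$ and $t_i$ be points on the two terminals of $F_i$. There are $O(m^hu)$ branches, and the
total number of points is $O(m^huJ)=O(N^{1+1/h}u^4)$.

\emph{The distances.} If $e\in F_i\cap F_j$, follow the segments of element $e$. This takes
$2hJ+O(mu^2)$ hops.

For the converse, note that the disks of radius 4 stay within distance 6 of their crossing. So
every arc stays within a net, or runs along a delay, or leads at a crossing to the net of lower
stage. Give the points of a stage-$\ell$ net the potential $\ell J$, and let the potential grow by
one with each step along a delay. No arc increases the potential by more than one. If a path from
$s_i$ to $t_j$ ever returns to a net of lower stage, it loses potential $J$ and so has at least
$(2h+1)J$ arcs. Otherwise it passes forward through $2h$ delays that all belong to one element,
and this element is in $F_i\cap F_j$.
\end{proof}

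We may enlarge $u$ freely. So an oracle with stretch below $1+\frac1{2h}$ and constant additive
error answers set-disjointness queries. If the storage and query time of Theorem~\ref{thm:hop}
were attainable with stretch arbitrarily close to~1, set disjointness would have polylogarithmic
query time with $N^{1+\delta}u^{O(1)}$ storage for every $\delta>0$. This is evidence of hardness,
and we do not claim an unconditional lower bound.

\section{Concluding remarks}

We have shown that distances in transmission graphs can be approximated within a constant factor
in polylogarithmic time with almost-linear storage. Several questions remain. Our stretch grows
exponentially with $k$, while Theorem~\ref{thm:reduction} concerns only stretch below~$\frac32$.
Is there one absolute constant stretch that is attainable with $O(n^{1+\eps})$ storage for all
$\eps>0$? Our query time is a high power of $\log n$, so the question of An et al.~\cite{AKMR}
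about constant query time is still open. Finally, we have only shown that the construction takes
polynomial time, and a subquadratic construction would be of interest.

\end{document}
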